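\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bbm}
\usepackage{hyperref}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathcal C}
\newcommand{\id}{\mathbbm{1}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\title{An elementary proof of the diagonal limit law in Bernoulli-Exponential first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of Vet\H o's limit theorem for the boundary of the cluster
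near the diagonal in Bernoulli-Exponential first passage percolation.
The lack of memory of the exponential distribution and row operations express the law of the boundary as a finite determinant.
Its entries converge to the limiting kernel by the argument which proves the local limit theorem for the binomial distribution.
No previous exact formula for the model is used.
\end{abstract}

\section{Introduction}

Bernoulli-Exponential first passage percolation is the following model of Barraquand and Corwin~\cite{BC17}.
Given $a,b>0$, put
\begin{equation}
p=\frac b{a+b},\qquad q=\frac a{a+b}.
\end{equation}
Independently at each vertex of $\Z^2$, passage times are assigned to the two edges which leave it upwards and to the right.
With probability $p$, the horizontal edge has passage time $0$ and the vertical edge has an exponential passage time of rate $a$.
With probability $q$, the vertical edge has passage time $0$ and the horizontal edge has an exponential passage time of rate $b$.
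Write $T^{\rm pp}(i,j)$ for the least total passage time of an up-right path from $(0,0)$ to $(i,j)$, and set it to be $\infty$ if there is no such path.

The edges with passage time $0$ lead from the origin along a random walk of slope $a/b$. This direction is called the diagonal.
The cluster $\{T^{\rm pp}\le r\}$ of level $r\ge0$ extends above the diagonal to the height
\begin{equation}\label{defH}
H(n,r)=\max\{k\in\Z:T^{\rm pp}(\lfloor bn\rfloor-k,\lfloor an\rfloor+k)\le r\}.
\end{equation}

Tracy--Widom fluctuations were found in~\cite{BC17} in directions steeper than the diagonal,
and by Barraquand and Rychnovsky~\cite{BR19} at distance of order $n^{2/3}$ from it.
At distance of order $\sqrt n$, Vet\H o~\cite{Vet24} discovered a one-parameter family of laws which connects the Gaussian and the Tracy--Widom distribution.
The purpose of this note is to give a simpler proof of his main result.
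It is stated in~\cite{Vet24} for $s>0$, and the argument below covers $s=0$ as well.

\begin{theorem}[Theorem 1.1 of~\cite{Vet24}]\label{thm:main}
For every $s\ge0$ there is a real random variable $H_s$ such that
\begin{equation}\label{mainconv}
\sqrt{\frac{a+b}{abn}}\,H\bigg(n,\frac s{\sqrt{ab(a+b)n}}\bigg)\stackrel\d\Longrightarrow H_s
\end{equation}
as $n\to\infty$.
It satisfies $\P(H_s<h)=\det(\id-K_s)_{L^2((h,\infty))}$ for all $h\in\R$, where
\begin{equation}\label{defKs}
K_s(x,y)=\frac1{(2\pi i)^2}\int_{1+i\R}\d u\oint_{\C_0}\d v\,\frac{e^{u^2/2-yu-s/u}}{e^{v^2/2-xv-s/v}}\,\frac uv\,\frac1{v-u}.
\end{equation}
Here $\C_0$ is the positively oriented circle $|v|=1/2$, and the line $1+i\R$ is traversed downwards.
\end{theorem}

\begin{remark}
Fredholm determinants are understood as the series
\begin{equation}\label{series}
\det(\id-K)_{L^2((h,\infty))}=\sum_{m=0}^\infty\frac{(-1)^m}{m!}\int_{(h,\infty)^m}\det\big(K(x_i,x_j)\big)_{i,j=1}^m\,\d x_1\dots\d x_m.
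\end{equation}
The integer parts in \eqref{defH} and the direction of $1+i\R$ are implicit in the statement in~\cite{Vet24}.
The direction is fixed by the value $K_0(x,y)=e^{-y^2/2}/\sqrt{2\pi}$ given in Remark 1.2 there.
If the line is traversed upwards, then $v-u$ in \eqref{defKs} has to be replaced by $u-v$.
\end{remark}

The proof in~\cite{Vet24} has two layers.
Its input is a Fredholm determinant on a complex contour from~\cite{BC17},
which is the zero temperature limit of a Bethe ansatz formula for the random walk in beta random environment.
This determinant is then analysed by steep descent:
contours are constructed from the level lines of a harmonic function, the determinant is localized and expanded near the critical point,
and the limit is factorized in order to transfer it to $L^2((h,\infty))$.

We need neither layer.
Starting from the definition of the model, we write $\P(H(n,r)<k)$ as the determinant of a finite matrix
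whose indices are already the discrete versions of $x$ and $y$ in \eqref{defKs}.
The entries are integrals over two circles.
Their integrand is that of \eqref{defKs} with the Gaussian factors replaced by binomial ones, so the limit follows by dominated convergence.
The only external tools are Cauchy's theorem, the uniqueness of Laplace transforms and Hadamard's inequality.

The ideas behind the finite determinant come from the study of TASEP.
The recursion in Lemma~\ref{lem:recursion} describes an exclusion process with parallel update,
and also first passage percolation with free horizontal edges and Bernoulli-exponential vertical edges, a model of the kind considered by Martin~\cite{Mar09}.
Its lattice version is the generalized TASEP of~\cite{DPPP12}, which Knizel, Petrov and Saenz~\cite{KPS19} related to Schur processes.
Lemma~\ref{lem:det} is a variant of Sch\"utz's determinant~\cite{Sch97};
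see~\cite{BFS08} for parallel update and~\cite{NQR20} for the verification of TASEP formulas through the backward equation.
The use of biorthogonal polynomials follows~\cite{Sas05,BFPS07}.
For Bernoulli weights, the reduction of point to half-line passage times to a model with free edges in one direction
appears in the work of Ransford, Vet\H o and Vir\'ag~\cite{RVV26},
and the critical direction of that model is studied there and by Rahman~\cite{Rah26}.
No result of these papers is used below.

Section~\ref{s:finite} contains the finite determinant formula.
In Section~\ref{s:asymptotics} we deduce Theorem~\ref{thm:main} from it and from one statement about the rescaled kernel,
which is proved in Section~\ref{s:kernel}.

\section{The passage time distribution as a finite determinant}
\label{s:finite}

For integers $t\ge0$ and $j\ge-1$, consider the point to half-line passage time
\begin{equation}
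X_t(j)=\min_{i\le j}T^{\rm pp}(i,t-i).
\end{equation}
Thus $\infty=X_t(-1)>X_t(0)\ge X_t(1)\ge\dots\ge0$, and $X_0(j)=0$ for $j\ge0$.

\begin{proposition}\label{prop:finite}
For all integers $t,N\ge0$ and all $r\ge0$,
\begin{equation}\label{finite}
\P(X_t(N)>r)=\det\big(\delta_{kl}-M(k,l)\big)_{k,l=0}^N
\end{equation}
where
\begin{equation}\label{defM}
M(k,l)=\frac1{(2\pi i)^2}\oint_{\gamma_1}\d u\oint_{\gamma_0}\d v\,
\frac{(1-pu)^t}{(1-pv)^t}\,\frac{(1-v)^k}{(1-u)^{l+1}}\,e^{(a+b)r(1/v-1/u)}\,\frac uv\,\frac1{v-u}.
\end{equation}
The contours $\gamma_0$ and $\gamma_1$ are positively oriented circles centred at $0$ and $1$ whose radii add up to less than $1$.
\end{proposition}

We first observe that $X_t$ is a Markov chain.
Let $W_{t,j}$ be the passage time of the vertical edge leaving $(j,t-j)$.
These are independent copies of a variable $W\ge0$ with $\P(W>w)=pe^{-aw}$ for $w\ge0$.

\begin{lemma}\label{lem:recursion}
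For $t,j\ge0$ we have $X_{t+1}(j)=\min\big(X_t(j-1),\,X_t(j)+W_{t,j}\big)$.
\end{lemma}

\begin{proof}
After $t$ steps, a path which competes for $X_{t+1}(j)$ is at a vertex $(i,t-i)$ with $i\le j$.
If $i<j$, then both last steps are allowed and one of them is free.
If $i=j$, then the last step must be vertical.
Hence $X_{t+1}(j)=\min(X_t(j-1),T^{\rm pp}(j,t-j)+W_{t,j})$.
Since $W_{t,j}\ge0$, this minimum is unchanged if $T^{\rm pp}(j,t-j)$ is replaced by $\min(X_t(j-1),T^{\rm pp}(j,t-j))=X_t(j)$.
\end{proof}

Let $Y$ be exponential of rate $a+b$. For functions $f$ on $[0,\infty)$ define
\begin{equation}
Af(x)=\E f(x+W),\qquad Zf(x)=f(x)-\E f(x+Y).
\end{equation}
Both operators have the form $f\mapsto\int f(\cdot+w)\,\mu(\d w)$ where $\mu$ is a signed measure on $[0,\infty)$ with an exponential tail.
They commute, and they preserve the class of functions of polynomial growth.
Put $\theta(u)=(a+b)(1/u-1)$ and $e_u(x)=e^{-\theta(u)x}$.
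If $\Re\theta(u)>-a$, then the Laplace transforms of $W$ and $Y$ give
\begin{equation}\label{eigen}
Ae_u=\frac q{1-pu}\,e_u,\qquad Ze_u=(1-u)\,e_u.
\end{equation}
Since $1-\frac q{1-pu}=\frac{p(1-u)}{1-pu}$ and a finite signed measure is determined by its Laplace transform, it follows that
\begin{equation}\label{AZ}
\id-A=\frac pq\,ZA.
\end{equation}

\begin{lemma}\label{lem:det}
For a vector $f=(f_0,\dots,f_N)$ of measurable functions of polynomial growth, let
\begin{equation}\label{defDelta}
\Delta_f(x_0,\dots,x_N)=\det\big(Z^kf_l(x_{N-k})\big)_{k,l=0}^N.
\end{equation}
Then $\E\,\Delta_f(X_t(0),\dots,X_t(N))=\det\big(Z^kA^tf_l(0)\big)_{k,l=0}^N$.
\end{lemma}

\begin{proof}
Let $g$ have polynomial growth and let $0\le x\le y$.
The difference $g(\min(y,x+W))-g(x+W)$ vanishes unless $W>y-x$.
By the lack of memory property, its mean is $e^{-a(y-x)}\E[g(y)-g(y+W)]$.
Together with \eqref{AZ} this yields
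\begin{equation}\label{onestep}
\E\,g(\min(y,x+W))=Ag(x)+\frac pq\,e^{-a(y-x)}\,ZAg(y).
\end{equation}

Now condition on $X_t(j)=x_j$ for $0\le j\le N$.
By Lemma~\ref{lem:recursion}, the rows of the matrix in $\Delta_f(X_{t+1})$ become independent, so the expectation can be taken row by row.
The last row has mean $Z^NAf(x_0)$.
By \eqref{onestep}, row $k<N$ has mean
\begin{equation}
Z^kAf(x_{N-k})+c_k\,Z^{k+1}Af(x_{N-k-1})
\end{equation}
with the scalar $c_k=\frac pqe^{-a(x_{N-k-1}-x_{N-k})}$.
Row operations, performed from the bottom to the top, remove the terms containing $c_k$.
What remains is the matrix of $\Delta_{Af}(x_0,\dots,x_N)$.
Since $X_t(j)\le X_t(0)$ has all moments, we conclude that $\E\Delta_f(X_{t+1})=\E\Delta_{Af}(X_t)$.
The lemma follows by iteration down to $X_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
By Cauchy's theorem, \eqref{defM} does not depend on the two radii.
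We take $\gamma_1$ so small that $|\theta(u)|\le a/2$ on it, and for $l\in\Z$ we define
\begin{equation}\label{defQ}
Q_l(x)=-\frac1{2\pi i}\oint_{\gamma_1}\frac{(1-pu)^t}{q^t}\,e_u(x)\,\frac{\d u}{(1-u)^{l+1}}.
\end{equation}
This is the coefficient of $(1-u)^l$ in the Taylor series of $q^{-t}(1-pu)^te_u(x)$ at $u=1$.
As $\theta(1)=0$, it is a polynomial in $x$, with $Q_0=1$ and $Q_l=0$ for $l<0$.
Applying \eqref{eigen} under the integral sign gives
\begin{equation}\label{biorth}
Z^kQ_l=Q_{l-k},\qquad Z^kA^tQ_l(0)=\delta_{kl}.
\end{equation}

We use Lemma~\ref{lem:det} with $f_l=Q_l\id_{(r,\infty)}$.
Let $x_0\ge\dots\ge x_N\ge0$.
If $x_N\le r$, then row $k=0$ in \eqref{defDelta} vanishes.
If $x_N>r$, then all $x_j$ exceed $r$.
Since $Zg(x)$ only depends on the values of $g$ on $[x,\infty)$, the matrix in \eqref{defDelta} is then $(Q_{l-k}(x_{N-k}))_{k,l}$,
which is triangular with unit diagonal.
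Therefore $\Delta_f(x_0,\dots,x_N)=\id_{\{x_N>r\}}$.
Let $\nu_k$ be the signed measure for which $Z^kA^tg(0)=\int g\,\d\nu_k$.
Lemma~\ref{lem:det} and \eqref{biorth} show that
\begin{equation}\label{detQnu}
\P(X_t(N)>r)=\det\bigg(\delta_{kl}-\int_{[0,r]}Q_l\,\d\nu_k\bigg)_{k,l=0}^N.
\end{equation}

It remains to compute the entries.
By \eqref{eigen}, the Laplace transform $\wh\nu_k(\eta)=\int e^{-\eta x}\nu_k(\d x)$ is given by
$\wh\nu_k(\theta(v))=q^t(1-v)^k/(1-pv)^t$.
It is a rational function of $\eta$ which is bounded at infinity.
Hence for $|\theta|\le a/2$ and $R$ large,
\begin{equation}\label{inversion}
\int_{[0,r]}e^{-\theta x}\,\nu_k(\d x)=\frac1{2\pi i}\oint_{|\eta+a+b|=R}e^{(\eta-\theta)r}\,\wh\nu_k(\eta)\,\frac{\d\eta}{\eta-\theta}.
\end{equation}
Indeed, both sides are right-continuous in $r\ge0$, and both have the Laplace transform $\wh\nu_k(\theta+\lambda)/\lambda$ in $r$ for large $\lambda$.
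On the right-hand side, this is seen by taking the residue at the only pole $\eta=\theta+\lambda$ outside the circle.

Substitute $\theta=\theta(u)$ and $\eta=\theta(v)$ in \eqref{inversion}. Then
\begin{equation}
\eta-\theta=(a+b)\Big(\frac1v-\frac1u\Big),\qquad\frac{\d\eta}{\eta-\theta}=\frac uv\,\frac{\d v}{v-u},
\end{equation}
and $v$ runs over a small negatively oriented circle around $0$.
Reversing this circle cancels the minus sign in \eqref{defQ}, so \eqref{defQ} and \eqref{inversion} give $\int_{[0,r]}Q_l\,\d\nu_k=M(k,l)$.
\end{proof}

\section{Asymptotic analysis}
\label{s:asymptotics}

Fix $s\ge0$ and $h\in\R$. We apply Proposition~\ref{prop:finite} with
\begin{equation}
t=\lfloor an\rfloor+\lfloor bn\rfloor,\qquad
N=\lfloor bn\rfloor-\bigg\lceil h\sqrt{\frac{abn}{a+b}}\,\bigg\rceil,\qquad
r=\frac s{\sqrt{ab(a+b)n}}.
\end{equation}
By \eqref{defH}, the left-hand side of \eqref{mainconv} is less than $h$ exactly when $X_t(N)>r$.
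Put $\sigma=\sqrt{pqt}$ and $s_n=(a+b)\sigma r$.
Since $pt=bn+\O(1)$ and $\sigma^2=abn/(a+b)+\O(1)$, we have
\begin{equation}\label{scaling}
N=pt-h\sigma+\O(1),\qquad s_n\to s
\end{equation}
as $n\to\infty$.
From now on, $n$ is so large that $N\ge0$ and $\sigma\ge2$.

Formula \eqref{defM} makes sense for all $k,l\in\Z$.
It gives $M(k,l)=0$ for $l<0$, because the integrand is then analytic in $u$ inside $\gamma_1$.
For $x,y>h$ let
\begin{equation}
j_x=\lfloor\sigma(x-h)\rfloor,\qquad K^{(n)}(x,y)=\sigma M(N-j_x,N-j_y).
\end{equation}
The step function $j_x$ takes each value $0,1,2,\dots$ on an interval of length $1/\sigma$.
So the series \eqref{series} for $K^{(n)}$ is the expansion of \eqref{finite} into principal minors, that is,
\begin{equation}\label{prelimit}
\P(X_t(N)>r)=\det(\id-K^{(n)})_{L^2((h,\infty))}.
\end{equation}

\begin{proposition}\label{prop:kernel}
For all $x,y>h$ we have $K^{(n)}(x,y)\to K_s(x,y)$ as $n\to\infty$.
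Moreover, $|K^{(n)}(x,y)|\le Ce^{2x/3-y}$ with a constant $C$ which does not depend on $n$, $x$ and $y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:kernel} and Hadamard's inequality,
\begin{equation}\label{hadamard}
\Big|\det\big(K^{(n)}(x_i,x_j)\big)_{i,j=1}^m\Big|\le C^mm^{m/2}e^{-(x_1+\dots+x_m)/3}.
\end{equation}
Dominated convergence in \eqref{series} shows that \eqref{prelimit} tends to $F(h)=\det(\id-K_s)_{L^2((h,\infty))}$.

We check that $F$ is a distribution function.
It is non-decreasing as a limit of non-decreasing functions.
The bound \eqref{hadamard} is inherited by $K_s$ on every fixed half-line, hence $F$ is continuous and $F(h)\to1$ as $h\to\infty$.
Finally, let $B$ be the number of horizontal steps among the first $t$ steps of the free path from the origin.
It is binomial with mean $pt$ and variance $\sigma^2$, and $X_t(N)>r$ implies $B>N$.
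Chebyshev's inequality and \eqref{scaling} give $F(h)\le h^{-2}$ for $h<0$, so $F(h)\to0$ as $h\to-\infty$.
\end{proof}

\section{Proof of the kernel asymptotics}
\label{s:kernel}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
In \eqref{defM}, let the radii of $\gamma_1$ and $\gamma_0$ be $\rho=1-1/\sigma$ and $1/(2\sigma)$, and replace $u,v$ by $u/\sigma,v/\sigma$.
With $\phi(u)=(1-pu/\sigma)^t(1-u/\sigma)^{-N}$ we obtain
\begin{equation}\label{Kn}
K^{(n)}(x,y)=\frac1{(2\pi i)^2}\oint_\Gamma\d u\oint_{\C_0}\d v\,
\frac{\phi(u)\,(1-u/\sigma)^{j_y-1}}{\phi(v)\,(1-v/\sigma)^{j_x}}\,e^{s_n/v-s_n/u}\,\frac uv\,\frac1{v-u},
\end{equation}
where $\Gamma$ is the circle $u=\sigma(1-\rho e^{i\tau/\sigma})$ with $|\tau|\le\pi\sigma$.
For fixed $\tau$, we have $u\to1-i\tau$ and $\d u/\d\tau\to-i$ as $n\to\infty$.
By \eqref{scaling} and $pt-p^2t=\sigma^2$,
\begin{equation}\label{philimit}
\log\phi(u)=\frac{N-pt}\sigma\,u+\frac{N-p^2t}{\sigma^2}\,\frac{u^2}2+\O(1/\sigma)\longrightarrow\frac{u^2}2-hu
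\end{equation}
uniformly for bounded $u$.
Also $j_x/\sigma\to x-h$ and $j_y/\sigma\to y-h$.
Hence the integrand of \eqref{Kn}, as a function of $\tau$ and $v$, converges pointwise to that of \eqref{defKs} with $u=1-i\tau$.

To dominate it, note that $1-pu/\sigma=q+p\rho e^{i\tau/\sigma}$ on $\Gamma$ and
\begin{equation}
|q+p\rho e^{i\tau/\sigma}|^2=(q+p\rho)^2-2pq\rho\Big(1-\cos\frac\tau\sigma\Big)
\le(q+p\rho)^2\exp\Big(-\frac{2pq\tau^2}{\pi^2\sigma^2}\Big).
\end{equation}
Here we used $2\rho\ge1\ge q+p\rho$ and $1-\cos\alpha\ge2\alpha^2/\pi^2$ for $|\alpha|\le\pi$.
Since $|1-u/\sigma|=\rho$ on $\Gamma$, raising this to the power $t/2$ gives
\begin{equation}
|\phi(u)|\le\phi(1)\,e^{-\tau^2/\pi^2}.
\end{equation}
By \eqref{philimit}, $\phi(1)$ and $\max_{v\in\C_0}|1/\phi(v)|$ are bounded in $n$.
Next, $\sigma\ge2$ implies
\begin{equation}
|1-u/\sigma|^{j_y-1}\le\rho^{\sigma(y-h)-2}\le4e^{-(y-h)},\qquad
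|1-v/\sigma|^{-j_x}\le\Big(1-\frac1{2\sigma}\Big)^{-\sigma(x-h)}\le e^{2(x-h)/3}.
\end{equation}
As $|u|\ge1$ and $|v|=1/2$, the last three factors in \eqref{Kn} have a product of modulus at most $4e^{3s_n}$, and $|\d u/\d\tau|\le1$.
Altogether the integrand is bounded by a constant times $e^{2x/3-y}e^{-\tau^2/\pi^2}$.
Integration gives the stated bound, and dominated convergence gives the limit.
\end{proof}

\end{document}
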